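\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{THEOREMI}{Theorem~\ref{thm:criterion}}
\newtheorem*{THEOREMII}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short construction of aperiodic Wang tiles\\
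       for every quadratic irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kari, Labb\'e and Mostert proved that any two irrational numbers in $[0,1]$
from the same quadratic field occur as the densities of vertical and horizontal
stripes in a tiling by some aperiodic set of Wang tiles. We give a short,
self-contained proof of the full form of their theorem. The tiles are given by
a closed formula on the unit square, and the equation they must satisfy is a
single telescoping identity for the floor function.

The new tile sets have an additional property: all of their tilings have the
prescribed densities, so the Galois conjugate densities never occur. We also
reprove the criterion for non-periodicity due to the same authors.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wang tiles are unit squares with a label on each edge. Copies of them are placed
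on the square grid, without rotation, so that neighbours agree on their common
edge. A finite set of such tiles is \emph{aperiodic} if it tiles the plane but
none of its tilings is fixed by a nonzero translation. Berger found the first
example \cite{Ber66}, and most of the classical ones work by forcing a
hierarchical structure \cite{GS87}.

Kari \cite{Kar96} showed that arithmetic can take the place of hierarchy. His
labels are numbers, each tile satisfies an equation, and averaging these
equations excludes periods. Labb\'e \cite{Lab25} found additive equations
satisfied by the metallic mean Wang tiles, a family that starts with Ammann's
16 tiles. Kari, Labb\'e and Mostert \cite{KLM26} then turned additive equations
into a criterion for non-periodicity, and used them to build aperiodic sets for
all quadratic irrationals. The purpose of this article is to simplify the proof
of this last result.

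The setting of \cite{KLM26} is that of tiles with stripes (see
Section~\ref{sec:prelim} for the definitions). A tile may carry a vertical
stripe, a horizontal stripe, both or neither, and stripes continue across edges.
This splits a tile set as
$\Tcal=\Tcal_\square\cup\Tcal_\boxminus\cup\Tcal_\boxbar\cup\Tcal_\boxplus$.
The set \emph{determines the quadrilateral $ABDC$} if its labels can be given
values in $\R^2$ so that
$\text{east}+\text{north}-\text{west}-\text{south}$ equals $A$, $B$, $C$ and $D$
on these four classes, respectively. The stripe densities are then governed by
the zeros of the map
\begin{equation}\label{eq:E}
    E(s,t)=(1-s)(1-t)\,A+(1-s)t\,B+s(1-t)\,C+st\,D.
\end{equation}

\subsection*{The two theorems}

The first theorem is the criterion. Its original proof is already short. We
include it because it follows in a few lines from a lemma that we need anyway.

\newcommand\StatementI{
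Let $\Tcal$ be a set of Wang tiles with stripes that determines a quadrilateral
$ABDC$ with vertices in $\Z^2$. Assume that
\[
    \det(A,D)=0,\qquad \det(B,D)=-\det(C,D)\neq0,
\]
and that $(B_i+C_i)^2-4A_iD_i$ is a positive non-square for $i=1$ or $i=2$.
Then no tiling by $\Tcal$ is periodic.}

\begin{maintheorem}[{\cite[Theorem 1]{KLM26}}]\label{thm:criterion}
\StatementI
\end{maintheorem}

The second theorem is our main subject.

\newcommand\StatementII{
Let $K$ be a quadratic number field and let $\alpha,\beta\in K\cap[0,1]$ be both
irrational or both rational. Then there are non-collinear points
$A,B,C,D\in\Z^2$ and a finite set $\Tcal$ of Wang tiles with stripes having the
following properties.
\begin{enumerate}
\item[(i)] $E(\alpha,\beta)=0$.
\item[(ii)] The set $\Tcal$ determines $ABDC$, and neither pair of opposite
    sides of $ABDC$ is parallel.
\item[(iii)] In some tiling by $\Tcal$, the vertical stripes have density
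    $\alpha$ and the horizontal stripes have density $\beta$.
\item[(iv)] In every tiling by $\Tcal$, the density $s$ of vertical stripes and
    the density $t$ of horizontal stripes exist, and $E(s,t)=0$.
\end{enumerate}
When $\alpha$ and $\beta$ are irrational, $\Tcal$ is aperiodic.}

\begin{maintheorem}[{\cite[Theorem 2]{KLM26}}]\label{thm:main}
\StatementII
\end{maintheorem}

\subsection*{What is simplified}

The original proof of Theorem~\ref{thm:main} occupies Sections 6--8 of
\cite{KLM26}. It has three parts, and we replace each of them.

\emph{The tiles.} In \cite[Theorem 8.1]{KLM26}, each row and each column carries
the balanced representation of a real number. Two arrays of carries perform
additions on these numbers, and a separate calculation shows that the digits and
the carries stay bounded. We use different tiles. Their labels are floors, and
finite sums of floors, of affine functions on $[0,1)^2$. Finiteness is then
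evident, and the tile equation is checked in two lines
(Lemma~\ref{lem:floor}). This is the main change.

\emph{The quadrilateral.} In \cite[Lemma 6.3]{KLM26}, the quadrilateral comes
from a dimension count. Its properties are deduced from a classification of the
zeros of $E$ into six cases, using Pl\"ucker coordinates
\cite[Proposition 6.2]{KLM26}. We write down one map $E$ whose zeros can be read
off directly.

\emph{The densities.} In \cite[Proposition 7.1]{KLM26}, the tile equation is
averaged over squares, and a further argument shows that the averages move too
slowly to pass from one zero of $E$ to another. We average over rectangles with
independent side lengths, which makes that argument unnecessary.

The new tiles give slightly more. The densities in (iv) are always exactly
$\alpha$ and $\beta$ (Proposition~\ref{prop:unique}); for the original tiles,
this property is the subject of \cite[Question 9.1]{KLM26}. Also, for the golden
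ratio quadrilateral of \cite[Example 8.5]{KLM26}, where the original
construction gives 108 tiles (experimentally reduced to 80), ours gives Ammann's
16 tiles (Example~\ref{ex:ammann}).

\subsection*{Earlier work}

The framework, the summation of the tile equation and the stripe sequences in
(iii) are those of \cite{KLM26}. Reading Wang tiles off a rotation of the torus
follows Labb\'e \cite{Lab21}. The closest precedent for our labels is
\cite{Lab25}, where tilings by metallic mean tiles are written with floors of
linear forms in $(x,y)\in[0,1)^2$. There the two densities are equal, and the
labels of horizontal edges come from those of vertical edges by exchanging $x$
and $y$. We give up this symmetry and label the horizontal edges by a finite sum
along the rotation, which works for every admissible pair $(\alpha,\beta)$. Sums
of this kind are classical. They give the usual proof of the theorem of Hecke
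and Ostrowski that intervals with length in $\Z+\beta\Z$ have bounded remainder
for the rotation by $\beta$; see \cite{GL15}.

Akiyama, Hamada and Ito \cite{AHI25,AHI26} also construct aperiodic tile sets
for every quadratic irrational slope, and also deduce non-periodicity from a
quadratic equation for densities. Their proof uses a classification of Sturmian
lattices and bounded displacement equivalence. Their theorem concerns one slope
and geometric tiles, possibly disconnected, so it differs from
Theorem~\ref{thm:main}. Our proofs use no result from any of these papers.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:densities}
treats densities and proves Theorem~\ref{thm:criterion}. The tiles are built in
Section~\ref{sec:construction}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:quadratic}. Two questions are raised in Section~\ref{sec:open}.

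\section{Preliminaries}\label{sec:prelim}

\subsection{Wang tiles}

Let $I$ and $J$ be finite sets of labels. A \emph{Wang tile} is an element
$(a,b,c,d)$ of $I\times J\times I\times J$, whose entries label the east, north,
west and south edges. A \emph{tiling} by a set $\Tcal$ of Wang tiles is a map
$w:\Z^2\to\Tcal$ such that, for all $i$ and $j$, the east label of $w(i,j)$ is
the west label of $w(i+1,j)$ and the north label of $w(i,j)$ is the south label
of $w(i,j+1)$. It is \emph{periodic} if it is invariant under translation by a
nonzero vector of $\Z^2$.

\subsection{Wang tiles with stripes}

Following \cite{KLM26}, the set $\Tcal$ has \emph{stripes} if we are given
decompositions $I=I_0\sqcup I_1$ and $J=J_0\sqcup J_1$ such that each tile lies
in $I_v\times J_u\times I_v\times J_u$ for some $u,v\in\{0,1\}$. We call $(u,v)$
the \emph{type} of the tile. The tile has a vertical stripe when $u=1$ and a
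horizontal stripe when $v=1$. The classes $\Tcal_\square$, $\Tcal_\boxminus$,
$\Tcal_\boxbar$, $\Tcal_\boxplus$, which may be empty, consist of the tiles of
types $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. At these four points the map $E$ of
\eqref{eq:E} takes the values $A$, $B$, $C$, $D$. So
\cite[Definition 3.1]{KLM26} can be written as follows.

\begin{definition}
The set $\Tcal$ \emph{determines the quadrilateral $ABDC$} if there are maps
$\vv:I\to\R^2$ and $\hh:J\to\R^2$ such that every tile $(a,b,c,d)\in\Tcal$ of
type $(u,v)$ satisfies
\begin{equation}\label{eq:tile}
    \vv(a)+\hh(b)-\vv(c)-\hh(d)=E(u,v).
\end{equation}
\end{definition}

Choosing $A,B,C,D\in\Z^2$ amounts to choosing a map $E$ whose two coordinates
are integer combinations of $1$, $s$, $t$ and $st$.

In a tiling $w$, the matching rules force the type of $w(i,j)$ to have the form
$(u_i,v_j)$. The proportion of tiles with a vertical stripe in $[-M,M]^2$, and
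that of tiles with a horizontal stripe in $[-N,N]^2$, are therefore
\begin{equation}\label{eq:averages}
    s_M=\frac1{2M+1}\sum_{|i|\le M}u_i
    \qquad\text{and}\qquad
    t_N=\frac1{2N+1}\sum_{|j|\le N}v_j.
\end{equation}
The \emph{densities} of vertical and horizontal stripes are the limits of these
sequences, when they exist.

\section{Stripe densities and non-periodicity}\label{sec:densities}

In this section we sum Equation~\eqref{eq:tile} over a rectangle.

\begin{lemma}\label{lem:densities}
Suppose that $\Tcal$ determines $ABDC$ and that $E$ has finitely many zeros in
$\R^2$. Then in every tiling by $\Tcal$ the two densities exist and form a zero
of $E$. If moreover no zero of $E$ has a rational coordinate, then no tiling by
$\Tcal$ is periodic.
\end{lemma}

\begin{proof}
Fix a tiling and average \eqref{eq:tile} over the positions $(i,j)$ with
$|i|\le M$ and $|j|\le N$. As $E$ is affine in each variable, the right side
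averages to $E(s_M,t_N)$. On the left side, the contributions of interior edges
cancel. If $\rho$ bounds the norms of the values of $\vv$ and $\hh$, we get
\[
    \|E(s_M,t_N)\|\le\frac{2\rho}{2M+1}+\frac{2\rho}{2N+1}.
\]
Since $M$ and $N$ are independent, $E(s,t)=0$ for \emph{every} limit point $s$
of $(s_M)$ and \emph{every} limit point $t$ of $(t_N)$. Both sequences are
bounded, so they have limit points. If $(s_M)$ had two, the affine map
$E(\cdot,t)$ would have two zeros and hence vanish identically, contrary to the
hypothesis. So $(s_M)$ converges, and likewise $(t_N)$.

Suppose that the tiling has a period $(k,l)\neq(0,0)$. Then $u_{i+k}=u_i$ and
$v_{j+l}=v_j$ for all $i$ and $j$. One of these two sequences is thus periodic,
and the corresponding density is rational.
\end{proof}

\begin{THEOREMI}
\StatementI
\end{THEOREMI}

\begin{proof}
The hypotheses give $\det(E(s,t),D)=(t-s)\det(B,D)$. So a zero of $E$ satisfies
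$t=s$ and
\[
    A_i(1-s)^2+(B_i+C_i)(1-s)s+D_is^2=0.
\]
An integer binary quadratic form with non-square discriminant has no zero in
$\Q^2\setminus\{(0,0)\}$. Hence this polynomial in $s$ has no rational root. In
particular it is nonzero and has finitely many roots, and
Lemma~\ref{lem:densities} applies.
\end{proof}

\section{Wang tiles from the floor function}\label{sec:construction}

Fix $\alpha,\beta\in[0,1]$. For $(x,y)\in[0,1)^2$, write
\[
    u=\fl{x+\alpha},\qquad v=\fl{y+\beta},\qquad
    x^+=x+\alpha-u,\qquad y^+=y+\beta-v.
\]
Thus $u,v\in\{0,1\}$, and $x^+,y^+\in[0,1)$ are the images of $x$ and $y$ under
the rotations by $\alpha$ and $\beta$.

When $m$ is a negative integer, $\sum_{k=0}^{m-1}$ means $-\sum_{k=m}^{-1}$, so
that $\sum_{k=0}^{m-1}(g(k+1)-g(k))=g(m)-g(0)$ for every $m\in\Z$. Only $m\ge0$
is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:floor}
Let $f(s,t)$ be an integer combination of $1,s,t,st$ with $f(\alpha,\beta)=0$.
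Then there are bounded functions $V,H:[0,1)^2\to\Z$ such that, for all $(x,y)$,
\begin{equation}\label{eq:floor}
    V(x^+,y)+H(x,y^+)-V(x,y)-H(x,y)=f(u,v).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\{0,1\}$, write $f(u,t)=\ell_u+m_ut$ with $\ell_u,m_u\in\Z$. The affine
function $f(\cdot,\beta)$ vanishes at $\alpha$, so $f(s,\beta)=\gamma(\alpha-s)$
for some $\gamma\in\R$. Put $z=\gamma x+y$ and
\begin{equation}\label{eq:VH}
    V(x,y)=\fl{z},\qquad H(x,y)=-\sum_{k=0}^{m_u-1}\fl{z+k\beta}.
\end{equation}
These functions are bounded because $z$ is. Replacing $x$ by $x^+$ adds
$\gamma(\alpha-u)=f(u,\beta)=\ell_u+m_u\beta$ to $z$. Replacing $y$ by $y^+$
adds $\beta-v$ to $z$ and does not change $u$, so the difference of the two sums
telescopes. Therefore
\begin{align*}
    V(x^+,y)-V(x,y)&=\ell_u+\fl{z+m_u\beta}-\fl{z},\\
    H(x,y^+)-H(x,y)&=m_uv-\fl{z+m_u\beta}+\fl{z}.
\end{align*}
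The two lines add up to $\ell_u+m_uv=f(u,v)$.
\end{proof}

The four terms on the left of \eqref{eq:floor} will be the labels of a tile.
This gives a new proof of \cite[Theorem 8.1]{KLM26}.

\begin{proposition}\label{prop:tiles}
Let $A,B,C,D\in\Z^2$ and $\alpha,\beta\in[0,1]$ satisfy $E(\alpha,\beta)=0$.
Then some finite set $\Tcal$ of Wang tiles with stripes determines $ABDC$ and
admits a tiling whose vertical and horizontal stripes have densities $\alpha$
and $\beta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:floor} to both coordinates of $E$. We obtain bounded maps
$V,H:[0,1)^2\to\Z^2$ satisfying \eqref{eq:floor} with $E$ in place of $f$. Let
$\Tcal$ be the set of all tiles
\[
    \tau(x,y)=
    \begin{tikzpicture}[baseline=.4cm]
        \draw (0,0) rectangle (1,1);
        \node[right] at (1,.5) {$(v,V(x^+,y))$};
        \node[above] at (.5,1) {$(u,H(x,y^+))$};
        \node[left]  at (0,.5) {$(v,V(x,y))$};
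        \node[below] at (.5,0) {$(u,H(x,y))$};
    \end{tikzpicture}
    \qquad\text{with }(x,y)\in[0,1)^2.
\]
It is finite, as the labels are bounded integer vectors. The first components of
the labels define stripes, and $\tau(x,y)$ has type $(u,v)$. If $\vv$ and $\hh$
return the second component, then \eqref{eq:floor} is exactly \eqref{eq:tile}.

Let $w(i,j)=\tau(\{i\alpha\},\{j\beta\})$, where $\{\cdot\}$ is the fractional
part. The east label of $\tau(x,y)$ is the west label of $\tau(x^+,y)$, and its
north label is the south label of $\tau(x,y^+)$. So $w$ is a tiling. Its stripes
are given by $u_i=\fl{(i+1)\alpha}-\fl{i\alpha}$ and
$v_j=\fl{(j+1)\beta}-\fl{j\beta}$. The sums in \eqref{eq:averages} telescope,
and the densities are $\alpha$ and $\beta$.
\end{proof}

\section{A tile set for every pair of quadratic numbers}\label{sec:quadratic}

It remains to choose the quadrilateral.

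\begin{THEOREMII}
\StatementII
\end{THEOREMII}

\begin{proof}
There are integers $n\ge1$, $p\ne0$ and $q$ with
\[
    n\beta=p\alpha+q.
\]
In the irrational case this holds because $\{1,\alpha\}$ is a basis of $K$ over
$\Q$ and $\beta\notin\Q$. In the rational case, let $p=n$ be a denominator of
$\beta-\alpha$. Write $\xi\mapsto\xi'$ for the nontrivial automorphism of $K$.
The numbers $\alpha+\alpha'$ and $\alpha\alpha'$ are rational. After multiplying
$n,p,q$ by a positive integer, we may thus assume that
$e=q+p(\alpha+\alpha')$ and $r=p\alpha\alpha'$ are integers. Define
$E=(E_1,E_2)$, and with it $A,B,C,D\in\Z^2$, by
\begin{equation}\label{eq:choice}
    E_1(s,t)=nt-ps-q,\qquad E_2(s,t)=nst-es+r.
\end{equation}
Then
\begin{equation}\label{eq:factor}
    E_2(s,t)-sE_1(s,t)=p(s-\alpha)(s-\alpha'),
\end{equation}
so the zeros of $E$ are exactly $(\alpha,\beta)$ and $(\alpha',\beta')$. In
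particular (i) holds. The two pairs of opposite sides are
\[
    B-A=(n,0),\quad D-C=(n,n)
    \qquad\text{and}\qquad
    C-A=(-p,-e),\quad D-B=(-p,n-e).
\]
Their determinants are $n^2$ and $-pn$, both nonzero. So opposite sides are not
parallel, and the four points are not collinear.
Proposition~\ref{prop:tiles} now provides a set $\Tcal$ satisfying (ii) and
(iii), and Lemma~\ref{lem:densities} gives (iv). If $\alpha$ and $\beta$ are
irrational, then so are $\alpha'$ and $\beta'$, and the same lemma shows that no
tiling is periodic. Since a tiling exists by (iii), $\Tcal$ is aperiodic.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}. By
\eqref{eq:choice} and \eqref{eq:factor}, we have $E_1(s,\beta)=p(\alpha-s)$ and
$E_2(s,\beta)=p\alpha'(\alpha-s)$. So the labels \eqref{eq:VH} of the set just
constructed are
\begin{equation}\label{eq:explicit}
    V(x,y)=\begin{pmatrix}\fl{px+y}\\ \fl{p\alpha'x+y}\end{pmatrix},
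    \qquad
    H(x,y)=-\sum_{k=0}^{n-1}
    \begin{pmatrix}\fl{px+y+k\beta}\\ u\,\fl{p\alpha'x+y+k\beta}\end{pmatrix}.
\end{equation}
The first coordinate of $V$ locates $x$ well enough to rule out the second zero
of $E$.

\begin{proposition}\label{prop:unique}
In every tiling by the set $\Tcal$ defined by \eqref{eq:explicit}, the vertical
stripes have density $\alpha$ and the horizontal stripes have density $\beta$.
\end{proposition}

\begin{proof}
By (iv), the pair $(s,t)$ of densities is $(\alpha,\beta)$ or
$(\alpha',\beta')$. These coincide in the rational case, so let $\alpha$ be
irrational. Write the tiles of one row as $\tau(x_i,y_i)$, $i\in\Z$. The
matching rule gives $\fl{px_i^++y_i}=\fl{px_{i+1}+y_{i+1}}$, and hence
\[
    |p\,(\alpha-u_i+x_i-x_{i+1})|=|p\,(x_i^+-x_{i+1})|<2.
\]
Averaging over $|i|\le M$ and letting $M\to\infty$ gives $p^2(\alpha-s)^2\le4$.
On the other hand, $p^2(\alpha-\alpha')^2=(e-q)^2-4pr$ is a positive integer
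congruent to $0$ or $1$ modulo $4$. It is not a square, since $\alpha$ is
irrational, so it is at least $5$. Therefore $s\ne\alpha'$.
\end{proof}

\begin{example}\label{ex:ammann}
Let $\varphi$ be the golden ratio and let $\alpha=\beta=\varphi^{-1}$. We apply
Proposition~\ref{prop:tiles} to the quadrilateral of \cite[Example 8.5]{KLM26},
for which $E(s,t)=(1-t-st,\,1-s-st)$. With $z_1=\alpha x+y$ and
$z_2=\varphi x+y$, formula~\eqref{eq:VH} reads
\[
    V=\bigl(\fl{z_1},\ \fl{z_2}\bigr),\qquad
    H=\bigl(\fl{z_1-\alpha}+u\fl{z_1-2\alpha},\ u\fl{z_2-\alpha}\bigr).
\]
Six labels occur in each direction, and we name them as follows.
\[
\begin{array}{c|cccccc}
      & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
(v;V) & (0;0,1) & (0;0,0)  & (1;0,1)  & (1;1,1)  & (1;1,2) & (1;0,0)\\
(u;H) & (0;0,0) & (0;-1,0) & (1;-1,0) & (1;-1,1) & (1;0,1) & (1;-2,0)
\end{array}
\]
The next table lists the tiles $\tau(x,y)$, each written as a word in the order
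east, north, west, south.
\[
\begin{array}{c|l|c||c|l|c}
(u,v)&\text{region}&\text{tile}&(u,v)&\text{region}&\text{tile}\\ \hline
(0,1)& z_1<\alpha                 &3262&(0,0)& \text{all}                 &1122\\
(0,1)& z_1\ge\alpha,\ z_2<1       &4261&(1,1)& z_1<1,\ z_2<\varphi        &6633\\
(0,1)& z_1<1,\ z_2\ge1            &5231&(1,1)& z_1<1,\ z_2\ge\varphi      &3634\\
(0,1)& z_1\ge1                    &5141&(1,1)& z_1\ge1,\ z_2<\varphi      &6343\\
(1,0)& z_2<1                      &2326&(1,1)& 1\le z_1<2\alpha,\ \varphi\le z_2<2 &3344\\
(1,0)& z_1<\alpha,\ z_2\ge1       &2416&(1,1)& z_1\ge2\alpha,\ z_2<2      &4345\\
(1,0)& z_1\ge\alpha,\ z_2<\varphi &2513&(1,1)& z_1<2\alpha,\ z_2\ge2      &3454\\
(1,0)& z_2\ge\varphi              &1514&(1,1)& z_1\ge2\alpha,\ z_2\ge2    &4455
\end{array}
\]
These are Ammann's 16 tiles \cite{GS87}, with the labels used in the
introduction of \cite{KLM26}. A description of this particular set by floor
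functions was already given in \cite{Lab25}.
\end{example}

\section{Open questions}\label{sec:open}

Let $\alpha,\beta\in[0,1]$ be irrational elements of one quadratic field. The
integer combinations of $1,s,t,st$ that vanish at $(\alpha,\beta)$ form a group
of rank two, and Proposition~\ref{prop:tiles} can be applied to any two
independent elements $E_1,E_2$ of it. The choice \eqref{eq:choice} was made only
to keep the proof short.

\begin{question}
Which choice of $E_1$ and $E_2$ gives the fewest tiles?
\end{question}

Proposition~\ref{prop:unique} fixes the densities but does not describe all
tilings. The counterpart of \cite[Question 9.2]{KLM26} for the present
construction is the following.

\begin{question}
For which choices is every tiling a limit of translates of the tiling $w$ built
in Proposition~\ref{prop:tiles}?
\end{question}

\begin{thebibliography}{KLM26}

\bibitem[AHI25]{AHI25}
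S. Akiyama, T. Hamada, and K. Ito.
\newblock Sturmian lattices and aperiodic tile sets.
\newblock Preprint, 2025. arXiv:2506.19362.

\bibitem[AHI26]{AHI26}
S. Akiyama, T. Hamada, and K. Ito.
\newblock Revisiting Ammann bars: new aperiodic tile sets.
\newblock Preprint, 2026. arXiv:2607.14693.

\bibitem[Ber66]{Ber66}
R. Berger.
\newblock The undecidability of the domino problem.
\newblock {\em Mem. Amer. Math. Soc.}, 66, 1966.

\bibitem[GL15]{GL15}
S. Grepstad and N. Lev.
\newblock Sets of bounded discrepancy for multi-dimensional irrational rotation.
\newblock {\em Geom. Funct. Anal.}, 25:87--133, 2015. arXiv:1404.0165.

\bibitem[GS87]{GS87}
B. Gr\"unbaum and G.~C. Shephard.
\newblock {\em Tilings and patterns}.
\newblock W. H. Freeman, New York, 1987.

\bibitem[Kar96]{Kar96}
J. Kari.
\newblock A small aperiodic set of Wang tiles.
\newblock {\em Discrete Math.}, 160:259--264, 1996.

\bibitem[KLM26]{KLM26}
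J. Kari, S. Labb\'e, and P. Mostert.
\newblock An aperiodic set of Wang tiles for every quadratic irrational.
\newblock Preprint, 2026. arXiv:2606.24693.

\bibitem[Lab21]{Lab21}
S. Labb\'e.
\newblock Markov partitions for toral $\Z^2$-rotations featuring Jeandel--Rao
  Wang shift and model sets.
\newblock {\em Ann. H. Lebesgue}, 4:283--324, 2021.

\bibitem[Lab25]{Lab25}
S. Labb\'e.
\newblock Metallic mean Wang tiles II: the dynamics of an aperiodic computer chip.
\newblock {\em Forum Math. Sigma}, 13:e155, 2025. arXiv:2403.03197.

\end{thebibliography}

\end{document}
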